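\documentclass[aps,prx,onecolumn,nobibnotes]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ev}[1]{\langle #1\rangle}

\begin{document}

\title{Flavor segregation in doped three-flavor Hubbard systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Three fermionic flavors with unequal repulsions can form a paired Mott insulator at half filling. Below this filling, quantum gas microscopy has found signatures of flavor-selective localization and pairing, with a tendency towards staggered order. Here, we determine the ground state of the balanced, doped system on the square lattice at strong coupling. We prove that, in an interval of densities, one flavor separates completely from the other two and forms a band insulator. The resulting equation of state and long-range flavor correlations are exact at finite interactions, with equal tunneling for all flavors. Complete segregation sets in at the doping $\delta_c=\frac34\sqrt{J/\pi t}$, where $J$ is the superexchange energy per bond, and this threshold is sharp as $J/t\to0$. In the same limit, the nearest-neighbor flavor correlations are linear in the doping below $\delta_c$ and change sign at $\delta_c/2$. The proof rests on a Berezin-type inequality with a surface term for the interacting two-flavor Hubbard gas in an arbitrary domain.
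\end{abstract}

\maketitle

A third fermionic component gives a lattice gas new ways to avoid its strongest repulsions. Two flavors can share sites and leave the remaining sites to the third. At half filling, or $3/2$ atoms per site, dynamical mean-field theory predicts that this produces a paired Mott insulator with staggered order \cite{Miyatake2010,Inaba2010}. Its effective spin model is an Ising-like antiferromagnet \cite{Liao2021}. The three lowest hyperfine states of $^6$Li provide the required unequal interactions \cite{Ottenstein2008,Huckans2009}.

Mongkolkiattichai \emph{et al.}\ imaged such mixtures with site and flavor resolution \cite{Mongkolkiattichai2025}. Above unit filling, they found that the two most weakly repelling flavors pair while the third has a low compressibility. Their nearest-neighbor correlations suggest a staggered arrangement of pairs and single atoms. Microscopy has since been extended to all ten spin states of $^{87}$Sr \cite{GasFerrer2026}. The data and series expansions of ref.~\cite{Mongkolkiattichai2025} concern temperatures above the tunneling energy, and they leave open which state the doped gas reaches on cooling.

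Dynamical mean-field theory offers several candidates. When one repulsion is much weaker than the others, Inaba and Suga found a superfluid near half filling and phase separation at stronger coupling \cite{Inaba2012,Inaba2013}. Ferromagnetism appears in the doped SU(3) model near unit filling \cite{Fujii2025}. For two flavors, phase separation was proposed from comparisons of energies by Visscher and by Emery, Kivelson, and Lin, with a critical doping of order $\sqrt{J/t}$ in two dimensions \cite{Visscher1974,Emery1990}. The closest rigorous results known to us are the segregation theorem of Freericks, Lieb, and Ueltschi for the Falicov-Kimball model \cite{FLU2002,Goldbaum2003} and Ueltschi's extension to the asymmetric Hubbard model \cite{Ueltschi2004}. They require one species to be immobile or heavy, and the mobile fermions do not interact with each other. Neither condition holds for a generic three-flavor mixture.

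In this work, we prove that sufficient doping turns the paired Mott insulator into a completely segregated state. All flavors have the same tunneling, and the weakest repulsion may have any nonnegative strength. We obtain the energy and flavor correlations of this state and the sharp strong-coupling threshold for its appearance. The results are analytic, and the proofs are given in the Appendix.

We consider the Hamiltonian
\begin{equation}
H=-t\sum_{\ev{xy}}\sum_{\alpha=1}^3\big(c^\dagger_{x\alpha}c_{y\alpha}+c^\dagger_{y\alpha}c_{x\alpha}\big)
+\sum_x\sum_{\alpha<\alpha'}U_{\alpha\alpha'}\,n_{x\alpha}n_{x\alpha'}
\end{equation}
on an $L\times L$ torus $V$ with $L$ even, and assume
\begin{equation}
0\le U_{23}<\min(U_{12},U_{13}).
\end{equation}
This is the ordering in both repulsive settings, (II) and (III), of ref.~\cite{Mongkolkiattichai2025}. The populations are balanced, $N_\alpha/L^2\to\bar n=n/3$, and the doping is $\delta=3/2-n\ge0$. Densities above half filling follow by a particle-hole transformation. We define
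\begin{equation}
J=\frac{t^2}{U_{12}-U_{23}}+\frac{t^2}{U_{13}-U_{23}}+\frac{t^2}{U_{12}+U_{13}},
\qquad
\delta_c=\frac34\sqrt{\frac{J}{\pi t}} .
\label{eq:J}
\end{equation}
Here $J$ is the known second-order energy gain of a bond between a flavor-1 atom and a $23$ pair \cite{Liao2021}.

By a ground state we mean any limit, along a sequence $L\to\infty$, of translation averages of finite-volume ground states. We write $e(n)$ for its energy per site, and $e_2(\varrho)$ for the ground-state energy per site of the two-flavor Hubbard model with interaction $U_{23}$ and density $\varrho$ per flavor.

\begin{theorem}[Complete segregation]\label{thm:seg}
There is a constant $\delta_0>0$ with the following property. Let $\kappa>0$, and let $J/t$ be sufficiently small, depending only on $\kappa$. Then, for $(1+\kappa)\delta_c\le\delta\le\delta_0$,
\begin{equation}
e(n)=(1-\bar n)\,e_2\!\left(\frac{\bar n}{1-\bar n}\right),
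\label{eq:energy}
\end{equation}
and every ground state is a mixture
\begin{equation}
\omega=\bar n\,\omega_1+(1-\bar n)\,\omega_{23}.
\label{eq:mixture}
\end{equation}
The state $\omega_1$ has exactly one atom, of flavor 1, on every site. The state $\omega_{23}$ contains no flavor-1 atoms and is a translation-invariant ground state of the two-flavor Hubbard model at density $\bar n/(1-\bar n)$ per flavor.
\end{theorem}

These formulas have no corrections in $t/U$. In particular, the energy does not depend on $U_{12}$ or $U_{13}$. For the correlations $C^{\alpha\alpha'}_{\mathbf a}=\ev{n_{x\alpha}n_{x+\mathbf a,\alpha'}}-\bar n^2$, which are the observables of ref.~\cite{Mongkolkiattichai2025}, Eq.~\eqref{eq:mixture} gives at every displacement $\mathbf a$
\begin{equation}
C^{11}_{\mathbf a}=\bar n(1-\bar n),\qquad
C^{12}_{\mathbf a}=C^{13}_{\mathbf a}=-\bar n^2,\qquad
C^{23}_{\mathbf a}\ge n-1-\frac{n^2}{9}.
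\label{eq:corr}
\end{equation}
For $U_{23}=0$, the state $\omega_{23}$ is the Fermi sea and $C^{23}_{\mathbf a}=\bar n^3/(1-\bar n)$.

On a single site, the last bound in Eq.~\eqref{eq:corr} holds in any balanced state without $12$ and $13$ doublons. It becomes positive at $n\approx1.15$, close to the onset of pairing at $n\approx1.1$ observed at the strongest coupling in ref.~\cite{Mongkolkiattichai2025}. On-site pairing therefore cannot distinguish staggered order from segregation. Nearest-neighbor correlations can, and we denote their average over the two lattice directions by $C^{\alpha\alpha'}_{\rm nn}$.

\begin{theorem}[Sharp threshold]\label{thm:threshold}
Let $J/t\to0$ with $z=\delta/\delta_c\ge0$ fixed. For any choice of ground states,
\begin{equation}
C^{11}_{\rm nn},\ C^{23}_{\rm nn},\ -C^{12}_{\rm nn},\ -C^{13}_{\rm nn}\ \longrightarrow\ \frac{2\min(z,1)-1}{4}.
\label{eq:nn}
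\end{equation}
If $z<1$, both Eq.~\eqref{eq:energy} and Eq.~\eqref{eq:mixture} fail for small $J/t$.
\end{theorem}

The correlations thus have the signs of the staggered pattern only for $\delta<\delta_c/2$. Beyond this doping their signs are reversed.

To explain the mechanism, we set $t=1$ and $u=U_{23}$ from now on. The sites without flavor 1 form a domain $\Lambda$ that is almost filled with $23$ pairs. Doping adds holes of flavors $s=2,3$ to this domain. With $b_{xs}$ the hole operators, $m_{xs}=b^\dagger_{xs}b_{xs}$, and $\nu$ the hole chemical potential measured from the band edge, the holes are described by
\begin{equation}
H_\Lambda=\sum_{s}\sum_{x,y\in\Lambda}(h-\nu)_{xy}\,b^\dagger_{xs}b_{ys}+u\sum_{x\in\Lambda}m_{x2}m_{x3}.
\label{eq:holes}
\end{equation}
Here $(hf)_x=\sum_{y\sim x}(f_x-f_y)$ is the lattice Laplacian of the whole torus. Let $E(\Lambda)$ be the lowest eigenvalue of $H_\Lambda$ over all hole numbers, and let $P=-E(V)/L^2$ be the exact pressure of the interacting gas. At low density $P\simeq\nu^2/4\pi$.

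\begin{theorem}[Surface energy]\label{thm:surface}
For every $\kappa>0$ there is $\nu_0>0$ such that, for $0<\nu\le\nu_0$, all $u\ge0$, and all $\Lambda\subset V$,
\begin{equation}
E(\Lambda)\ge-P|\Lambda|+(P-\kappa\nu^2)\,|S|-o(L^2).
\label{eq:surface}
\end{equation}
The set $S$ consists of the sites of $\Lambda$ with a neighbor outside $\Lambda$. The error is uniform in $\Lambda$ and $u$.
\end{theorem}

In effect, every boundary site is lost to the gas. The coefficient of $|S|$ cannot exceed $P$, because a domain of isolated sites has $S=\Lambda$ and $E(\Lambda)=0$. For $u=0$, the volume term is the Berezin-Li-Yau bound \cite{Berezin1972,LiYau1983}, and a positive surface term was found in ref.~\cite{FLU2002}. For $u>0$ it is essential that Eq.~\eqref{eq:surface} contains the interacting pressure. Any approximation to $P$ would leave an error proportional to the volume and would allow a finite density of domain walls.

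We combine this bound with the strategy of refs.~\cite{FLU2002,Ueltschi2004}, which is to show that each bond of a domain wall costs energy. A boundary site has at most four wall bonds, so each of them costs at least about $P/4\simeq\pi\rho^2$. Here $\rho\simeq4\delta/3$ is the hole density per flavor in $\Lambda$. Virtual tunneling gains $J$ per wall bond, and the two energies balance at $\delta_c$. Flavor-1 atoms can also tunnel with the full amplitude $t$, but only onto empty sites. We show that empty sites are too rare next to a wall to change the balance.

In conclusion, we have proved that the balanced three-flavor Hubbard model segregates completely in an interval of densities at finite interactions, and we have located the onset at strong coupling. In this interval, flavor-selective localization is complete, and the pairing correlations have infinite range.

The main limitation is that we have not computed $\delta_0$ or the required size of $J/t$, and the proof would give very small values. For the interactions $(U_{13},U_{12},U_{23})/t=(143,53,26)$ of ref.~\cite{Mongkolkiattichai2025}, Eq.~\eqref{eq:J} gives $J\approx0.05\,t$ and $\delta_c\approx0.1$. This is an extrapolation of an asymptotic formula. We also do not determine the order within the insulating regions for $\delta<\delta_c$.

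For experiments, the sign reversal in Eq.~\eqref{eq:nn} can be detected by imaging two flavors at a time. In the range of Theorem~\ref{thm:seg}, the density of wall bonds at temperature $T$ is at most $C_\kappa k_BT/(t\delta^2)$, so the reversed signs persist at small positive temperatures. This scale is far below the temperatures of ref.~\cite{Mongkolkiattichai2025}, and our results do not conflict with its observations. The temperature at which macroscopic segregation disappears remains to be determined.

\section*{Appendix}

\section{DILUTE HOLE GAS}

\subsection{Notation}

We put $\ell=\nu^{-1/2}$ and take $\nu$ small. The size $L$ is taken large after all other parameters are fixed. The letters $c,C$ denote positive absolute constants that may change between lines. A state on $\Lambda$ is regarded as a state on $V$ with no holes outside $\Lambda$, and then $\ev{H_\Lambda}=\ev{H_V}$. We write $m_x=m_{x2}+m_{x3}$ and $d_x=m_{x2}m_{x3}$. For $x\in\Lambda$, $q_x$ is the number of neighbors of $x$ outside $\Lambda$.

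The eigenvalues of $h$ are $\varepsilon_k=4-2\cos k_1-2\cos k_2$. Let $a=h-\nu$, let $\Pi$ be the projection onto $h\le\nu$, and let $p=L^{-2}\Tr(\nu-h)_+=[1+O(\nu)]\,\nu^2/8\pi$. For a one-body density matrix $0\le\Gamma\le1$ we define
\begin{equation}
\mathcal X(\Gamma)=\Tr a(\Gamma-\Pi)=\Tr a\Gamma+pL^2\ge0,\qquad
\mathcal T(\Gamma)=\Tr(h-2\nu)_+\Gamma .
\end{equation}
Let $\phi$ be the uniform probability distribution on the centered square of half-width $\lceil4\ell\rceil$. For $G\subset V$ we set
\begin{equation}
\mathcal W(G)=\|1_G-\phi*1_G\|_2^2 .
\end{equation}

\subsection{Non-interacting holes}

\begin{lemma}\label{lem:free}
For every $G\subset V$ and $0\le\Gamma\le1$,
\begin{equation}
\mathcal X(\Gamma)\ge p|G|+\mathcal T(\Gamma)+c\nu^2\mathcal W(G)-C\nu^{3/2}\sum_{x\in G}\Gamma_{xx}^{1/2}-o(L^2).
\label{eq:free}
\end{equation}
For every set $\mathcal E$ of bonds,
\begin{equation}
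\sum_{\ev{xy}\in\mathcal E}\big|\Gamma_{xx}^{1/2}-\Gamma_{yy}^{1/2}\big|\le\sqrt{2|\mathcal E|\,\mathcal T(\Gamma)}+C\nu|\mathcal E| .
\label{eq:grad}
\end{equation}
\end{lemma}

\begin{proof}
Let $A_-=(\nu-h)_+$, $A_+=\min\{(h-\nu)_+,\nu\}$, and $A=A_+-A_-=\nu-(2\nu-h)_+$. Then $\Tr a\Gamma=\Tr A\Gamma+\mathcal T(\Gamma)$. Put $Q=1_G$, $Q'=1-Q$, and $\Gamma'=Q'\Gamma Q'$. We have $\Gamma-\Gamma'=Q\Gamma+Q'\Gamma Q$, $\|\Gamma\delta_x\|\le\Gamma_{xx}^{1/2}$, and $\|(2\nu-h)_+\delta_x\|\le C\nu^{3/2}$. Hence
\[
\Tr A\Gamma\ge\Tr A\Gamma'-C\nu^{3/2}\sum_{x\in G}\Gamma_{xx}^{1/2}.
\]
Next,
\[
\Tr A\Gamma'=-p\,(L^2-|G|)+\Tr A_-(Q'-\Gamma')+\Tr A_+\Gamma' .
\]
Both $\Gamma'$ and $Q'-\Gamma'$ lie between $0$ and $1$, and $\|A_\pm\|\le\nu$. The triangle inequality for the Hilbert-Schmidt norm therefore gives
\[
\Tr A_-(Q'-\Gamma')+\Tr A_+\Gamma'\ge\frac1{2\nu}\big\|A_-^{1/2}Q'A_+^{1/2}\big\|_{\rm HS}^2
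=\frac1{2\nu L^2}\sum_q|\widehat{1_{V\setminus G}}(q)|^2 I_L(q),
\]
where $I_L(q)=L^{-2}\sum_kA_-(k)A_+(k+q)$. This Riemann sum converges uniformly to an integral $I(q)$, and replacing $I_L$ by $I$ costs $o(L^2)$.

For $|q|\le10/\ell$, restrict the integral to momenta $k$ within an angle $\pi/6$ of $q$ that satisfy $|q|/(80\ell)\le\nu-\varepsilon_k\le|q|/(40\ell)$. This region has area at least $c|q|/\ell$. On it $\varepsilon_{k+q}-\varepsilon_k\ge|q|/\ell$, so both factors are at least $c|q|/\ell$. For $|q|>10/\ell$, restrict to $\varepsilon_k\le\nu/2$, where $A_+(k+q)=\nu$. It follows that
\[
I(q)\ge c\nu^3\min\{1,(|q|\ell)^3\}\ge c\nu^3|1-\hat\phi(q)|^2,
\]
because $|1-\hat\phi(q)|\le C\min\{1,(|q|\ell)^2\}$. Parseval's identity gives Eq.~\eqref{eq:free}.

Each term in Eq.~\eqref{eq:grad} is at most $\|\Gamma^{1/2}(\delta_x-\delta_y)\|$. Split $\delta_x-\delta_y$ spectrally at $h=4\nu$. The lower part has norm at most $C\nu$. The squared contributions of the upper parts, summed over all bonds, equal $\Tr h1_{h>4\nu}\Gamma\le2\mathcal T(\Gamma)$. The Cauchy-Schwarz inequality completes the proof.
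\end{proof}

\subsection{Upper bounds on densities}

The next lemma allows an attraction at the boundary, which will arise from the tunneling of flavor 1. It uses differential inequalities for densities in the spirit of ref.~\cite{HO1977}.

\begin{lemma}\label{lem:upper}
In $H_\Lambda$, replace $u$ by site-dependent couplings $u_x\ge-q_x$ and add $\sum_xv_xm_x$ with $v_x\ge-\nu$. Let $\Psi$ be a ground state over all hole numbers. Then
\begin{equation}
\ev{m_x}\le C\nu\quad(x\in\Lambda),\qquad \ev{d_x}\le o(1)\,\nu^2\quad(x\in S),
\label{eq:upper}
\end{equation}
where $o(1)\to0$ as $\nu\to0$, uniformly in all other data. If $u_x=u\ge0$, then also
\begin{equation}
\sum_{|y-x|\le\ell}u^2\ev{d_y}\le C\nu .
\label{eq:contact}
\end{equation}
\end{lemma}

\begin{proof}
Let $j\in\{1,2\}$ and $X=(x_1,\dots,x_j)\in V^j$. Let $\Phi(X)$ be the direct sum over flavors of the vectors $b_{x_1s_1}\cdots b_{x_js_j}\Psi$. Put $F=\|\Phi\|^2$, $F_i=\|m_{x_i}\Phi\|^2$, and $F_*=\max F$. Let $\mathbf h$ be the Laplacian of $V^j$ and $\mathbf L$ the graph Laplacian of $\Lambda^j$. For $X\in\Lambda^j$, let $k(X)$ be the sum of $\|\Phi(X)-\Phi(Y)\|^2$ over all neighbors $Y$, and let $k^\circ(X)$ be the part with $Y\in\Lambda^j$. Then
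\[
k=k^\circ+\sum_iq_{x_i}F,\qquad
\re\ev{\Phi,\mathbf h\Phi}=\tfrac12\mathbf LF+\tfrac12k^\circ+\sum_iq_{x_i}F .
\]

A ground state satisfies $\ev{O^\dagger[\tilde H,O]}\ge0$ for all $O$, where $\tilde H$ is the Hamiltonian of the lemma. We apply this to $O=b_{x_1s_1}\cdots b_{x_js_j}$ and sum over flavors. The attraction contributes at most $\sum_iq_{x_i}F_i$ if the sites are distinct, and at most $q_{x_1}F$ if $x_1=x_2$. Both are bounded by $\frac12\sum_iq_{x_i}(F+F_i)$. Thus
\begin{equation}
\mathbf LF+k^\circ+\sum_iq_{x_i}(F-F_i)\le8\nu F .
\label{eq:sub0}
\end{equation}

For neighbors $x,y\in\Lambda$ and any vector $\Psi'$,
\[
\sum_s\|b_{xs}\Psi'\|^2\le C\sum_s\Big(\|(b_{xs}-b_{ys})\Psi'\|^2+\|(1-m_x)b_{xs}\Psi'\|^2\Big).
\]
Indeed, on the two-site Fock space the right side conserves both hole numbers and vanishes only on the vacuum. Its first term forces all holes into the symmetric orbital, and any such nonempty state has $x$ singly occupied with positive probability. Hence $F\le C(k^\circ+F-F_i)$ unless $x_i$ is isolated in $\Lambda$. An isolated site is decoupled and carries no holes, since one or two holes cost at least $4-4\nu$. Equation~\eqref{eq:sub0} therefore implies
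\begin{equation}
\mathbf LF+c_0k\le8\nu F\quad\text{on }\Lambda^j
\label{eq:sub}
\end{equation}
with an absolute constant $c_0\in(0,1)$.

Multiply Eq.~\eqref{eq:sub} by $w^2$ and sum, where $w$ equals $1$ on a ball of radius $3\ell$, vanishes beyond radius $4\ell$, and has slope at most $1/\ell$. Summation by parts, the bound $|F(X)-F(Y)|\le2F_*^{1/2}\|\Phi(X)-\Phi(Y)\|$, and Cauchy-Schwarz give
\begin{equation}
\sum_{{\rm ball}(3\ell)}k\le C\nu F_*\ell^{2j}.
\label{eq:cacc}
\end{equation}
By the Pauli principle, the average of $\Phi$ over a cube of side $r\le\ell/2$ has squared norm at most $Cr^{-2j}$. The Poincar\'e inequality on such cubes yields
\begin{equation}
\ell^{-2j}\sum_{{\rm ball}(\ell)}F\le C\big(r^{-2j}+r^2\nu F_*\big).
\label{eq:poinc}
\end{equation}

Put $\lambda=1/c_0$. Convexity gives $\mathbf LF^\lambda\le\lambda F^{\lambda-1}\mathbf LF$. So Eq.~\eqref{eq:sub} implies $\mathbf h_\Lambda F^\lambda\le8\lambda\nu F^\lambda$, where $\mathbf h_\Lambda=\mathbf L+\sum_iq_{x_i}$ is the Dirichlet Laplacian. Its semigroup preserves positivity, and therefore
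\begin{equation}
F^\lambda\le e^{8\lambda}e^{-\ell^2\mathbf h_\Lambda}F^\lambda .
\label{eq:heat}
\end{equation}
At a maximum of $F$ this gives $F_*\le Ce^{-\ell^2\mathbf h}F$. The free heat kernel is at most $C\ell^{-2j}$, and its mass beyond distance $K\ell$ is at most $C/K^2$. Taking a large absolute $K$ and using Eq.~\eqref{eq:poinc}, we find $F_*\le C(r^{-2j}+r^2\nu F_*)$. A small fixed ratio $r/\ell$ gives $F_*\le C\nu^j$.

For $j=1$ this is the first claim. For $j=2$ and $x\in S$, Eq.~\eqref{eq:heat} bounds $F(x,x)^\lambda$ by $CF_*^\lambda$ times the probability that a random walk avoids a given neighbor of its starting point up to time $\ell^2$. This probability tends to zero because the planar walk is recurrent, which proves the second claim.

Finally, the choice $O=b_{y2}b_{y3}$ gives $(u-4\nu)\ev{d_y}\le C\ev{d_y}^{1/2}k(y)^{1/2}$, with $k$ taken for $j=1$. Hence $u^2\ev{d_y}\le Ck(y)+C\nu^4$, and Eq.~\eqref{eq:cacc} gives Eq.~\eqref{eq:contact}.
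\end{proof}

\subsection{Gluing a state to the bulk gas}

We now replace part of a given state by the homogeneous interacting gas. The construction combines localization in Fock space \cite{Lewin2011} with a logarithmic correlation hole, as used for dilute two-dimensional gases \cite{LSS2005}.

\begin{lemma}\label{lem:glue}
For all $u\ge0$,
\begin{equation}
0\le2p-P\le C\nu^2/\ln\ell .
\label{eq:pressure}
\end{equation}
Let $\Psi$ have definite hole numbers, one-body density matrices $\gamma_s$, and $\ev{m_x}\le C\nu$. For a function $\beta:V\to[0,\pi/2]$, put $\eta=\sin\beta$, $\chi=\cos\beta$, and $\Gamma_s=\eta\gamma_s\eta+\chi\Pi\chi$. Let $Z$ be the set of sites within distance $3\ell$ of $\{0<\beta<\pi/2\}$. Then there is a state $\omega'$ with $\ev{m_x}_{\omega'}\le\chi_x^2\ev{m_x}_\Psi+C\nu\eta_x^2$ and
\begin{equation}
\ev{H_V}_\Psi-\ev{H_V}_{\omega'}\ge\sum_s\mathcal X(\Gamma_s)-(2p-P)\sum_x\eta_x^2-C\mathcal R,
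\qquad
\mathcal R=\nu\sum_{\ev{xy}}(\beta_x-\beta_y)^2+\frac{\nu^2|Z|}{\ln\ell}.
\label{eq:glue}
\end{equation}
\end{lemma}

\begin{proof}
We use the identity, valid for real $w$,
\begin{equation}
\Tr(waw\gamma)=\sum_xw_x^2\re(a\gamma)_{xx}+\sum_{\ev{xy}}(w_x-w_y)^2\re\gamma_{xy}.
\label{eq:ims}
\end{equation}
Take three independent sets of fermion modes. The modes $b$ are in the state $\Psi$. The modes $b'$ are in the uniform mixture of ground states of $H_V$, which is translation invariant and has density at most $C\nu$ by Lemma~\ref{lem:upper}. The modes $b''$ are empty.

We first remove $b'$ particles near $b$ particles. Let $\vartheta(x)=\frac\pi2[1-\ln(1+|x|)/\ln\sqrt\ell\,]_+$. It is supported on at most $C\ell$ sites and satisfies $\sum|\nabla\vartheta|^2\le C/\ln\ell$. Let $\zeta$ equal $1$ on $\{0<\beta<\pi/2\}$ and decrease linearly to zero at distance $\ell$ from this set. For a configuration $X$ of the $b$ particles, put $\theta_x=\zeta_x\max_{y\in X}\vartheta(x-y)$, with $\theta=0$ if $X$ is empty. Apply the unitary
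\[
\exp\sum_{x,s}\theta_x\big(b'^\dagger_{xs}b''_{xs}-b''^\dagger_{xs}b'_{xs}\big).
\]
Afterwards, no site with $\zeta_x=1$ carries both a $b$ and a $b'$ particle. The occupations of $b$ are unchanged, and the densities and double occupancies of $b'$ do not increase. The kinetic terms change as follows.

(i) If a hop of a $b$ particle changes $\theta$ by $\Delta\theta$, its amplitude is multiplied by $\ev{\prod_{z,s}(\cos\Delta\theta_z)^{m'_{zs}}}$, with $m'_{zs}=b'^\dagger_{zs}b'_{zs}$. Since $\sum_z(\Delta\theta_z)^2\le C/\ln\ell$, this factor lies in $[1-C\nu/\ln\ell,1]$. By Cauchy-Schwarz, $\ev{b^\dagger_{xs}b_{ys}}$ changes by at most $C\nu^2/\ln\ell$ on bonds in $Z$. It is unchanged on other bonds.

(ii) The one-body density matrix $\gamma'$ of $b'$ becomes the average over $X$ of $(\cos\theta)\gamma'(\cos\theta)$. The density bound for $\Psi$ shows that the averages of $\sum\theta^2$ and $\sum|\nabla\theta|^2$ are at most $C\nu\ell|Z|$ and $C\nu|Z|/\ln\ell$, respectively. In Eq.~\eqref{eq:ims}, the quantity $\sum_s\re(a\gamma'_s)_{xx}$ is a constant $\tau\in[-2p,0]$. Taking $w=\eta\cos\theta$, we see that the expectation of $\eta a\eta$ in the $b'$ modes is at most $\tau\sum\eta^2+C\mathcal R$.

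Now let $\omega'$ be the state of the canonical modes $\chi_xb_{xs}+\eta_xb'_{xs}$. Terms that change the number of $b$ particles of either flavor have zero expectation. This gives the density bound. The interaction between $b$ and $b'$ particles vanishes by construction. Since $\chi^4\le1$, $\eta^4\le\eta^2$, and $\tau$ plus the bulk interaction energy per site equals $-P$, we obtain
\[
\ev{H_V}_{\omega'}\le\sum_s\Tr(\chi a\chi\gamma_s)+u\sum_x\ev{d_x}_\Psi-P\sum\eta^2+C\mathcal R .
\]
By Eq.~\eqref{eq:ims}, up to errors of size $C\mathcal R$,
\[
\Tr a\gamma_s=\Tr(\chi a\chi\gamma_s)+\Tr(\eta a\eta\gamma_s),\qquad
\mathcal X(\Gamma_s)=\Tr(\eta a\eta\gamma_s)+p\sum\eta^2 .
\]
These relations prove Eq.~\eqref{eq:glue}.

The bound $P\le2p$ follows from $u\ge0$. For the other half of Eq.~\eqref{eq:pressure}, let $b$ contain only the flavor-2 Fermi sea and $b'$ only the flavor-3 Fermi sea. Apply the same unitary with $\zeta=1$ and keep the modes $b_{x2},b'_{x3}$. This state has no double occupancy. By (i) and (ii), its energy per site is at most $-2p+C\nu^2/\ln\ell$.
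\end{proof}

\subsection{Lower bound on the density}

\begin{lemma}\label{lem:lower}
There is an absolute constant $c_1>0$ with the following property. For every $M\ge1$ there are $R\ge4$ and $\epsilon_1,\nu_1>0$ such that the statement below holds for $\nu\le\nu_1$ and all $u\ge0$. Let $\Psi$ be a ground state of $H_\Lambda+\sum_yv_ym_y$ over all hole numbers, chosen with definite hole numbers, where $0\le v\le M\nu$. If the disk of radius $R\ell$ around $x$ lies in $\Lambda$ and contains at most $\epsilon_1\ell^2$ sites with $v\ne0$, then $\ev{m_x}\ge c_1\nu$.
\end{lemma}

\begin{proof}
Take $x=0$. Let $\beta=\pi/2$ up to radius $2\ell$, and let it decrease linearly in $\ln|y|$ to zero at radius $R\ell$. The state $\omega'$ of Lemma~\ref{lem:glue} has no holes outside $\Lambda$, so it is a trial state. Its potential energy exceeds that of $\Psi$ by at most $CM\epsilon_1\nu$. The variational principle gives
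\begin{equation}
\mathcal X(\Gamma_2)\le\xi\nu,\qquad \xi=C\left(\frac1{\ln R}+\frac{R^2}{\ln\ell}+M\epsilon_1\right).
\label{eq:xi}
\end{equation}

Let $f(y)=\ell^{-1}f_0(y/\ell)$, where $f_0\ge0$ is a fixed nonzero smooth function supported in the unit disk. The inequality $\Gamma_2^2\le\Gamma_2$ implies $(\Gamma_2-\Pi)^2\le(1-\Pi)\Gamma_2(1-\Pi)+\Pi(1-\Gamma_2)\Pi$. Hence $\Tr|a|(\Gamma_2-\Pi)^2\le\mathcal X(\Gamma_2)$, as in ref.~\cite{BBHS1999}. For $\xi\le1$, the spectral part of $f$ with $|a|\le\xi^{1/2}\nu$ has norm at most $C\xi^{1/4}$. Applying Eq.~\eqref{eq:xi} to the remaining part gives
\begin{equation}
\|(\Gamma_2-\Pi)f\|\le C\xi^{1/4}.
\label{eq:close}
\end{equation}
The kernel of $\Pi$ is at least $c\nu$ at distances up to $\ell$, and its gradient is at most $C\nu/\ell$. Thus $(\Pi f)(0)\ge c/\ell$ and $|\nabla\Pi f|\le C\nu$.

It remains to pass from the scale $\ell$ to a single site. The potential kernel $\mathfrak a$ of $\mathbb Z^2$ satisfies $h\mathfrak a=-1_{\{0\}}$ and $\mathfrak a(y)=(2\pi)^{-1}\ln|y|+\mathfrak a_0+O(|y|^{-2})$ \cite{LawlerLimic}. For $1\ll r\le\ell/4$, let $g$ be the function $(2\pi)^{-1}\ln r+\mathfrak a_0-\mathfrak a$, smoothly cut off between radii $r$ and $2r$. Then $\|g\|\le Cr$ and $hg=1_{\{0\}}-\varphi$. The function $\varphi$ is supported within radius $3r$ and satisfies $|\varphi|\le Cr^{-2}$ and $\sum\varphi=1$.

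Write $b(f)=\sum_yf_yb_{y2}$. The commutator of the Hamiltonian with $b^\dagger(g)b(f)$ has zero expectation in $\Psi$:
\[
0=\ev{b^\dagger((h+v)g)\,b(f)}-\ev{b^\dagger(g)\,b((h+v)f)}
+u\sum_y\Big(g_y\ev{b^\dagger_{y2}m_{y3}b(f)}-f_y\ev{b^\dagger(g)m_{y3}b_{y2}}\Big).
\]
We have $\|vg\|\le CM\nu r$ and $\|(h+v)f\|\le CM\nu$. The last sum is bounded by
\[
u\sum_y\big(|g_y|\,\|f\|+|f_y|\,\|g\|\big)\ev{d_y}^{1/2}\ev{m_{y3}}^{1/2}\le Cr\nu,
\]
by Eqs.~\eqref{eq:upper} and \eqref{eq:contact}. So $\ev{b^\dagger_{02}b(f)}$ differs from $\ev{f,\gamma_2\varphi}$ by at most $CMr\nu$. Since $\eta=1$ on the supports of $f$ and $\varphi$, we may replace $\gamma_2$ by $\Gamma_2$. Equation~\eqref{eq:close} now gives
\[
\|f\|\,\ev{m_{02}}^{1/2}\ge|\ev{b^\dagger_{02}b(f)}|\ge\frac c\ell-\frac{CMr}{\ell^2}-\frac{C\xi^{1/4}}r .
\]
Choose $r/\ell$ small, depending on $M$. Then make $\xi$ small by the choice of $R$, $\epsilon_1$, and $\nu_1$. The right side is at least $c/2\ell$, with $c$ independent of $M$.
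\end{proof}

\section{SURFACE ENERGY OF THE INTERACTING GAS}

We prove Theorem~\ref{thm:surface}. Let $D=V\setminus\Lambda$ and $G=D\cup S$. The claim is
\begin{equation}
E(\Lambda)\ge-P(L^2-|G|)-\kappa\nu^2|S|-o(L^2).
\label{eq:goal}
\end{equation}
Dense parts of $G$ are treated by gluing and sparse parts by Lemma~\ref{lem:lower}. The parameters are chosen in this order: $M$ large, depending on $\kappa$; $R$ and $\epsilon_1$ from Lemma~\ref{lem:lower}; $\epsilon\le1/4$ small compared with $\epsilon_1/R^2$; $R_2$ large; and $\nu_0$ small.

\subsection{Dense and sparse obstacles}

Divide $V$ by a grid into rectangular cells with sides between $\ell$ and $2\ell$. Call a cell dense if it contains at least $\epsilon\ell^2$ sites of $G$, and let $\mathcal D$ be the union of the dense cells. Put $R_1=R+10$ and
\[
G'=\{x\in G:\operatorname{dist}(x,\mathcal D)\le R_1\ell\},\qquad
\mathcal W=\mathcal W(G'),\qquad
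D_{\rm hard}=\{y\in D:(\phi*1_G)(y)>\tfrac12\}.
\]
The averaging square around a site of $D_{\rm hard}$ contains more than $32\ell^2$ sites of $G$ and meets at most $100$ cells. Hence $D_{\rm hard}$ lies within $6\ell$ of $\mathcal D$. Every other site of $G'\cap D$ contributes at least $1/4$ to $\mathcal W$, so
\begin{equation}
|(G'\cap D)\setminus D_{\rm hard}|\le4\mathcal W .
\label{eq:soft}
\end{equation}
Let $N_f$ be the number of dense cells that touch a non-dense cell. A site outside $G$ whose cell is dense or touches a dense cell has $\phi*1_{G'}\ge c\epsilon$. A non-dense cell has at least $\ell^2/2$ sites outside $G$ and touches eight cells. Therefore
\begin{equation}
\mathcal W\ge c\epsilon^2\big(|\mathcal D\setminus G|+\ell^2N_f\big).
\label{eq:front}
\end{equation}

We exclude holes only from $D_{\rm hard}$ and place the potential $M\nu$ on the rest of $D$. Let $\Psi$ be a ground state of this problem over all hole numbers, chosen with definite hole numbers. Every state on $\Lambda$ is a trial state, so
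\begin{equation}
E(\Lambda)\ge\ev{H_V}_\Psi+\mathcal V,\qquad \mathcal V=M\nu\sum_{y\in D}\ev{m_y}_\Psi .
\label{eq:relax}
\end{equation}

\subsection{Dense obstacles}

Let $\beta=\pi/2$ up to distance $2R_1\ell$ from $\mathcal D$, and let it decrease linearly in the logarithm of this distance to zero at $R_2\ell$. If $\mathcal D$ is empty, take $\beta=0$. We apply Lemma~\ref{lem:glue} together with $\ev{H_V}_{\omega'}\ge-PL^2$, and then Eq.~\eqref{eq:free} with the set $G'$. This gives
\begin{align}
\ev{H_V}_\Psi\ge{}&-P(L^2-|G'|)+c\nu^2\mathcal W+\sum_s\mathcal T(\Gamma_s)
-C\nu^{3/2}\sum_s\sum_{x\in G'}\ev{m_{xs}}^{1/2}\nonumber\\
&-(2p-P)\sum_{x\notin G'}\eta_x^2-C\mathcal R-o(L^2).
\label{eq:dense}
\end{align}
We used that $(\Gamma_s)_{xx}=\ev{m_{xs}}$ on $G'$ and on its neighbors.

In the sum over $G'$, replace each $x\in S$ by one of its neighbors in $D$. By Eq.~\eqref{eq:grad}, this costs at most $\sum_s\mathcal T(\Gamma_s)+C\nu^{5/2}|S|$. Each $y\in D$ now occurs at most five times, and the sites of $D_{\rm hard}$ contribute zero. By Eq.~\eqref{eq:soft}, at most $|S|+4\mathcal W$ terms per flavor remain. For each of them,
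\[
C\nu^{3/2}\ev{m_{ys}}^{1/2}\le\frac{M\nu}{10}\ev{m_{ys}}+\frac{C'\nu^2}{M}.
\]
Their sum is therefore at most $\mathcal V/2+C\nu^2(|S|+\mathcal W)/M$.

For a site outside $\mathcal D$, the nearest site of $\mathcal D$ lies in one of the $N_f$ cells counted above. Summing over annuli around these cells gives
\[
\sum_{\ev{xy}}(\beta_x-\beta_y)^2\le\frac{CN_f}{\ln(R_2/2R_1)},\qquad
|Z|+\sum_{x\notin G'}\eta_x^2\le|\mathcal D\setminus G|+CR_2^2\ell^2N_f .
\]
By Eqs.~\eqref{eq:pressure} and \eqref{eq:front}, the first two terms on the second line of Eq.~\eqref{eq:dense} have total size at most
\[
\frac C{\epsilon^2}\left(\frac1{\ln(R_2/2R_1)}+\frac{R_2^2}{\ln\ell}\right)\nu^2\mathcal W .
\]
With our choice of parameters, the term $c\nu^2\mathcal W$ absorbs all errors proportional to $\mathcal W$. We conclude that
\begin{equation}
\ev{H_V}_\Psi+\tfrac12\mathcal V\ge-P(L^2-|G'|)-\kappa\nu^2|S|-o(L^2).
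\label{eq:dense2}
\end{equation}

\subsection{Sparse obstacles}

Each site of $G\setminus G'$ equals or neighbors a site $y\in D$ at distance more than $(R+9)\ell$ from $\mathcal D$. There are at least $|G\setminus G'|/5$ such sites $y$. The disk of radius $R\ell$ around $y$ avoids $D_{\rm hard}$ and meets only non-dense cells. It thus contains at most $CR^2\epsilon\ell^2\le\epsilon_1\ell^2$ sites of $D$. Lemma~\ref{lem:lower} gives
\begin{equation}
\tfrac12\mathcal V\ge\frac{c_1M\nu^2}{10}|G\setminus G'|\ge P\,|G\setminus G'|
\label{eq:sparse}
\end{equation}
for large $M$. Equations~\eqref{eq:relax}, \eqref{eq:dense2}, and \eqref{eq:sparse} prove Eq.~\eqref{eq:goal}. \qed

\section{STRONG-COUPLING BOUND}

We return to the three-flavor model. Call a site excited if it is in one of the states $\ket{12}$, $\ket{13}$, $\ket{123}$, and let $N_e$ count these sites. Let $B$ count the wall bonds, that is, the bonds with exactly one flavor-1 atom. Define
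\begin{equation}
N_h=2L^2-2N_1-N_2-N_3,\qquad
\mathcal H_\nu=H-u(N_1+N_2+N_3-L^2)+(4-\nu)N_h .
\end{equation}
At fixed populations, $\mathcal H_\nu$ and $H$ differ by a constant.

\begin{lemma}\label{lem:wall}
For every $\kappa>0$ there is $\nu_0>0$ such that, for $\sqrt J\le\nu\le\nu_0$,
\begin{equation}
\mathcal H_\nu\ge-P(L^2-N_1)+\left[(1-\kappa)\frac{\nu^2}{16\pi}-J\right]B+N_e-o(L^2).
\label{eq:wall}
\end{equation}
\end{lemma}

The proof occupies the next two subsections, and we may assume that $\kappa$ is small. In an occupation configuration, let $\Lambda$ be the set of sites without flavor 1. On $\Lambda$, the number of holes is $m_x=2-n_{x2}-n_{x3}$, and $d_x$ projects onto an empty site. Let $S_2$ be the set of sites of $\Lambda$ within two steps of $V\setminus\Lambda$, and let $Y$ be the set of sites of $\Lambda$ adjacent to an excited site. Then
\[
B=\sum_{x\in\Lambda}q_x\le4|S|,\qquad |S_2|\le5B,\qquad |Y|\le4N_e .
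\]

\subsection{Virtual tunneling}

The on-site operator $H_U=\sum_x[\sum_{\alpha<\alpha'}U_{\alpha\alpha'}n_{x\alpha}n_{x\alpha'}-u(\sum_\alpha n_{x\alpha}-1)]$ assigns energy zero to $\ket1,\ket2,\ket3,\ket{23}$ and energy $u$ to an empty site. The states $\ket{12},\ket{13},\ket{123}$ have energies $\Delta_{12}$, $\Delta_{13}$, and $\Delta_{123}-u$, where
\[
\Delta_{12}=U_{12}-u,\qquad\Delta_{13}=U_{13}-u,\qquad\Delta_{123}=U_{12}+U_{13}.
\]
All three energies are at least $1/J$, and $J=\sum_\sigma1/\Delta_\sigma$.

For $\sigma=12,13$, let $Q_{x\sigma}$ project onto $\ket\sigma$ at $x$. Let $Q_{x,123}$ project onto the configurations in which $x$ is in $\ket{123}$, has an empty neighbor, and is the only excited site within two steps. Different such sites have different empty neighbors, all of which lie in $Y$. Hence $\sum_{y\in Y}d_y\ge\sum_xQ_{x,123}$. For any fixed $C_1$ and small $J$, it follows that
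\begin{equation}
H_U\ge u\sum_{x\in\Lambda\setminus Y}d_x+\sum_{x,\sigma}(\Delta_\sigma-C_1)Q_{x\sigma}+C_1N_e .
\label{eq:HU}
\end{equation}

We divide the tunneling terms into three classes.

(a) The bond has an excited site both before and after the hop. These terms sum to at least $-CN_e$.

(b) The bond has no excited site before or after the hop. These terms move flavors 2 and 3 within $\Lambda$, or they exchange $\ket1$ with an empty site. We keep the first kind. The second kind sums to at least $-\sum_{x\in\Lambda}q_xd_x$.

(c) The hop excites its target $x$ on a bond with no excited site, or it is the reverse of such a hop. If another site within two steps of $x$ is excited, that site is a spectator, and these terms also sum to at least $-CN_e$. The rest is $\sum_{x,\sigma}(T_{x\sigma}+T_{x\sigma}^\dagger)$, where
\[
T_{x\sigma}=-Q_{x\sigma}\sum_{y\sim x}\sum_\alpha c^\dagger_{x\alpha}c_{y\alpha}\,\Theta_x
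\]
and $\Theta_x$ projects onto configurations with no excited site within two steps of $x$.

Completing the square gives
\begin{equation}
(\Delta_\sigma-C_1)Q_{x\sigma}+T_{x\sigma}+T^\dagger_{x\sigma}\ge-\frac{T^\dagger_{x\sigma}T_{x\sigma}}{\Delta_\sigma-C_1}.
\label{eq:square}
\end{equation}
Write $T_{x,12}=T'+T''$, where $T'$ moves flavor 2 onto $\ket1$ and $T''$ moves flavor 1 onto $\ket2$. In $T'$ the atom comes from a site of $\Lambda$. A sum of $j$ distinct fermionic annihilation operators has squared norm $j$, so $T'^\dagger T'\le n_{x1}\sum_{y\sim x}(1-n_{y1})$. This sums over $x$ to $B$. Also $T''^\dagger T''\le16\cdot1_S(x)\,m_x$. The same bounds hold for $\sigma=13$.

The operator $T_{x,123}$ moves flavor 1 onto $\ket{23}$. Its square contains $\sum_{y,y'\sim x}c^\dagger_{y'1}c_{y1}$ between two factors $\Theta_x$. The terms with $y=y'$ sum over $x$ to at most $B$. The other terms exchange $\ket1$ with an empty site at most two steps away, so they sum to at most $C\sum_{y\in S_2}m_y$.

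Using $T^\dagger T\le(1+\kappa)T'^\dagger T'+(1+\kappa^{-1})T''^\dagger T''$ for $\sigma=12,13$, we obtain for small $J$
\begin{equation}
\sum_{x,\sigma}\frac{T^\dagger_{x\sigma}T_{x\sigma}}{\Delta_\sigma-C_1}\le(1+2\kappa)JB+\frac{CJ}\kappa\sum_{x\in S_2}m_x .
\label{eq:virtual}
\end{equation}

\subsection{Reduction to the hole gas}

We also have $N_h\ge\sum_{x\in\Lambda}m_x-2N_e$. After these estimates, the lower bound on $\mathcal H_\nu$ conserves $\Lambda$ and the occupation of every site outside it. We may therefore fix both.

The transformation $b_{xs}=(-1)^{x_1+x_2}c^\dagger_{xs}$ turns the tunneling within $\Lambda$, together with $(4-\nu)\sum_{x\in\Lambda}m_x$, into the one-body part of Eq.~\eqref{eq:holes}. The coupling $u$ no longer appears on $Y$. We can thus delete all terms that involve a site of $Y$ at a cost $CN_e$. With $\Lambda'=\Lambda\setminus Y$, the remaining operator is
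\[
H_{\Lambda'}-\sum_{x\in S\setminus Y}q_xd_x-\frac{CJ}\kappa\sum_{x\in S_2\setminus Y}m_x-(1+2\kappa)JB+(C_1-C)N_e ,
\]
where $C$ does not depend on $C_1$.

The first three terms satisfy the hypotheses of Lemma~\ref{lem:upper} on $\Lambda'$. Indeed, $q_x$ is at most the number of neighbors outside $\Lambda'$, and $CJ/\kappa\le\nu$ for small $\nu$. Evaluating these terms in their own ground state, we find that they are at least
\[
E(\Lambda')-\big[o(1)\,\nu^2+CJ\nu/\kappa\big]B .
\]
The boundary of $\Lambda'$ contains $S\setminus Y$, which has at least $B/4-4N_e$ sites. Theorem~\ref{thm:surface} gives
\[
E(\Lambda')\ge-P|\Lambda|+\tfrac14(P-\kappa\nu^2)B-CN_e-o(L^2).
\]
By Eq.~\eqref{eq:pressure}, $P=[1+o(1)]\nu^2/4\pi$, and we have assumed $J\le\nu^2$. For small $\nu_0$, the total coefficient of $B$ is therefore at least $\nu^2/16\pi-J-C\kappa\nu^2$. Choosing $C_1$ large and rescaling $\kappa$ proves Lemma~\ref{lem:wall}. \qed

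\section{GROUND STATES AND CORRELATIONS}

\subsection{Complete segregation}

From now on $P$ denotes its limit for $L\to\infty$. Let $e_h(\rho)$ be the ground-state energy per site of $H_V$ at $\nu=0$ with $\rho$ holes per site of each flavor. The energy density is convex and symmetric in the two densities, so $P(\nu)=\max_\rho[2\nu\rho-e_h(\rho)]$. By Eq.~\eqref{eq:pressure} and convexity, every small $\rho>0$ attains this maximum for some $\nu$, and
\begin{equation}
\nu=4\pi\rho\,[1+o(1)],\qquad e_h(\rho)=4\pi\rho^2[1+o(1)]
\label{eq:eos}
\end{equation}
as $\rho\to0$, uniformly in $u$.

Choose $\nu$ conjugate to $\rho=(1-2\bar n)/(1-\bar n)=4\delta/(3+2\delta)$. Then $\nu^2/16\pi=J(\delta/\delta_c)^2[1+o(1)]$ as $\delta\to0$. Given the $\kappa$ of Theorem~\ref{thm:seg}, we apply Lemma~\ref{lem:wall} with a sufficiently small tolerance. For $(1+\kappa)\delta_c\le\delta\le\delta_0(\kappa)$, this yields
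\begin{equation}
\mathcal H_\nu\ge-P(L^2-N_1)+c_\kappa\delta^2B+N_e-o(L^2),\qquad c_\kappa>0 .
\label{eq:coercive}
\end{equation}
The upper endpoint can be taken to be $\delta_0=\delta_0(1)$ for every $\kappa$. The case $\kappa=1$ covers $\delta\ge2\delta_c$, and the rest of the interval lies below $\delta_0(\kappa)$ once $J$ is small.

For an upper bound, fill a strip of area fraction $\bar n$ with flavor 1 and put the two-flavor ground state in the remaining strip. The hole density there is $\rho$. Tunneling between the strips has zero expectation, and adjusting the populations to their exact values costs $o(L^2)$. This state has $\ev{\mathcal H_\nu}=-P(L^2-N_1)+o(L^2)$. By Eq.~\eqref{eq:coercive} it has the lowest energy density, which proves Eq.~\eqref{eq:energy}. It also follows that $\ev B$ and $\ev{N_e}$ are $o(L^2)$ in every sequence of finite-volume ground states.

A limit state $\omega$ therefore has no excited sites and satisfies $\omega[(n_{x1}-n_{y1})^2]=0$ for all $x,y$. For a local observable $O$ and a site $y$ outside its support, write
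\[
\omega(O)=\omega(On_{y1})+\omega\big(O(1-n_{y1})\big).
\]
By Cauchy-Schwarz, neither term depends on $y$. Both define positive, translation-invariant functionals. The first is $\bar n\,\omega_1$. The second is $1-\bar n$ times a state without flavor 1 that has density $\varrho=\bar n/(1-\bar n)$ per flavor. The energy of $\omega_1$ is zero, so Eq.~\eqref{eq:energy} shows that this state has energy density $e_2(\varrho)$. This proves Theorem~\ref{thm:seg}. \qed

Equation~\eqref{eq:corr} follows from Eq.~\eqref{eq:mixture} and $n_{x2}n_{y3}\ge n_{x2}+n_{y3}-1$. For $u=0$, minimal energy forces the one-body density matrices of $\omega_{23}$ to be Fermi projections, so $\omega_{23}$ is the Fermi sea. At temperature $T$, the canonical energy exceeds the ground-state energy by at most $k_BTL^2\ln8$. Equation~\eqref{eq:coercive} then gives $\limsup\ev B/L^2\le k_BT\ln8/(c_\kappa\delta^2)$, the bound quoted in the main text.

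\subsection{Sharpness of the threshold}

For $z>1$, Eq.~\eqref{eq:nn} follows from Theorem~\ref{thm:seg}, since $\bar n\to1/2$ and $\varrho\to1$. Let $0\le z\le1$, and put $\rho_c=\sqrt{J/\pi}$ and $\nu_c=4\pi\rho_c$. Then $N_h/L^2\to z\rho_c$ and $\nu_c\rho_c=4J$. Let $\mathcal E_0$ be the ground-state energy per site of $\mathcal H_0$, and let $b$ be the number of wall bonds per site in a ground state. For fixed $\lambda\in[1/2,2]$, Lemma~\ref{lem:wall} with $\nu=\lambda\nu_c$ gives, as $J\to0$,
\begin{equation}
\mathcal E_0/J\ge4\lambda z-2\lambda^2+(\lambda^2-1)\,b-o(1).
\label{eq:low}
\end{equation}

The matching trial state has three strips. The first has area fraction $z/2$ and contains flavors 2 and 3 with hole density $\rho_c$. By Eq.~\eqref{eq:eos}, its energy per site is $4J[1+o(1)]$. The second has area fraction $z(1-\rho_c)/2$ and is filled with flavor 1, at zero energy. The third has area fraction $1-z+z\rho_c/2$ and contains a dressed checkerboard of $\ket1$ and $\ket{23}$. These fractions give the density $\bar n$ for each flavor.

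To dress the checkerboard, we use the usual Schrieffer-Wolff rotation. Let $T_i$ run over the tunneling terms that act on a bond with states $\ket1$ and $\ket{23}$. They satisfy $[H_U,T_i]=\Delta_iT_i$, where $\Delta_i$ equals $\Delta_{12}$, $\Delta_{13}$, or $\Delta_{123}$ according to the flavor that moves. Apply $e^{\mathcal A}$ with $\mathcal A=-\sum_i(T_i-T_i^\dagger)/\Delta_i$. This conserves the populations, and $[H_U,\mathcal A]=-\sum_i(T_i+T_i^\dagger)$. The leading term in the commutator expansion of the energy is $-J$ per bond. The Taylor remainder is $O(J^2)$ per site, because it consists of double commutators of local terms of size $O(1)$ with local terms of size $O(J)$.

Adding the three strips gives
\begin{equation}
\mathcal E_0/J\le2z-2(1-z)+o(1)=4z-2+o(1).
\label{eq:up}
\end{equation}
Equations~\eqref{eq:low} and \eqref{eq:up} imply
\[
(\lambda-1)\big[4z-(\lambda+1)(2-b)\big]\le o(1).
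\]
Letting $J\to0$ and then $\lambda\to1$ from both sides, we find $b\to2(1-z)$. Therefore
\[
C^{11}_{\rm nn}=\bar n-\frac b4-\bar n^2\ \longrightarrow\ \frac{2z-1}4 .
\]
Keeping the term $N_e$ in Eq.~\eqref{eq:wall} shows that the density of excited sites is $O(J)$. The hole density also tends to zero. Hence $n_{x2}=n_{x3}=1-n_{x1}$ with probability tending to one, which gives the other limits in Eq.~\eqref{eq:nn}.

For $z<1$, the wall density stays positive, so Eq.~\eqref{eq:mixture} fails. The segregated state has $\ev{\mathcal H_0}/(JL^2)\to2z^2>4z-2$, so Eq.~\eqref{eq:energy} fails as well. This proves Theorem~\ref{thm:threshold}. \qed

\end{document}
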